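\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb,tikz}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Fg}{\mathcal{F}_\Gamma}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\gc}{\mathfrak{g}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\GA}{\Gamma_{A;n}}
\newcommand{\GB}{\Gamma_{B;n}}
\newcommand{\GC}{\Gamma_{C;n}}
\newcommand{\GD}{\Gamma_{D;n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

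\title{A Short Proof of the Extremal Presentations for Classical Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In~'t~panhuis, Postma and Roozemond attached a graph to each classical Lie
algebra, and showed that extremal generators which commute as the graph
prescribes generically generate that algebra. We give a short proof for all four
families, over any algebraically closed field of characteristic not $2$. Each
graph is a Dynkin diagram with at most two extra edges, and an extra edge
contributes only a small, explicit ideal. This bounds both the dimension and the
number of parameters. The generators that attain these bounds are the rows of a
Gram matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be an algebraically closed field of characteristic not $2$. An
\emph{extremal element} of a Lie algebra $\LL$ over $\FF$ is an element
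$x\ne0$ with $[x,[x,\LL]]\subseteq\FF x$. Cohen, Steinbach, Ushirobira and
Wales~\cite{CSUW} determined how many such elements are needed to generate a Lie
algebra of Chevalley type. For the classical types, in~'t~panhuis, Postma and
Roozemond~\cite{PPR} showed that it is generically enough to specify which pairs
of generators commute.

They use four graphs on the vertices $1,\dots,n$. The graph $\GC$ is the path with
edges $\{i,i+1\}$. Adding the edge $\{1,3\}$ gives $\GA$, and adding
$\{n-2,n\}$ as well gives $\GD$; see Figure~\ref{fig:D}. Removing $\{n-1,n\}$
from $\GD$ gives $\GB$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt}]
\node[v,label=left:$1$] (a) at (0,.55) {};
\node[v,label=left:$2$] (b) at (0,-.55) {};
\node[v,label=below:$3$] (c) at (1,0) {};
\node[v,label=below:$4$] (d) at (2.2,0) {};
\node (e) at (3.4,0) {$\cdots$};
\node[v,label=below:$n-2\quad$] (f) at (4.6,0) {};
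\node[v,label=right:$n-1$] (g) at (5.6,.55) {};
\node[v,label=right:$n$] (h) at (5.6,-.55) {};
\draw (a)--(c)--(b) (c)--(d)--(e)--(f) (g)--(f)--(h);
\draw[dashed] (a)--(b) (g)--(h);
\end{tikzpicture}
\caption{The graph $\GD$. The solid edges form the tree $\Delta$ of
Section~\ref{sec:monomials}.}
\label{fig:D}
\end{figure}

For a graph $\Gamma$ on $1,\dots,n$, let $\Fg$ be the Lie algebra with generators
$x_1,\dots,x_n$ and relations $[x_i,x_j]=0$ for nonadjacent $i,j$. For
$\ff=(\ff_1,\dots,\ff_n)\in(\Fg^*)^n$, let $I_\ff$ be the ideal generated by the
elements
\[
[x_i,[x_i,y]]-\ff_i(y)x_i\qquad(1\le i\le n,\ y\in\Fg),
\]
and put $\LL(\Gamma,\ff)=\Fg/I_\ff$. Let $X(\Gamma)$ be the set of those $\ff$ for
which $\dim\LL(\Gamma,\ff)$ is maximal. It carries the Zariski topology defined by
the \emph{coordinate functions} $\ff\mapsto\ff_i(y)$. We prove the main result
of~\cite{PPR}.

\begin{theorem}\label{thm:main}
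Let $\Gamma$, $\gc$ and $n$ be as in one of the columns below.
\[
\begin{array}{c|cccc}
\Gamma & \GA & \GB & \GC & \GD\\ \hline
\gc & \sll_n & \oo_{2n-1} & \spp_n & \oo_{2n}\\
n & \ge3 & \ge5 & \ge 2,\ \text{even} & \ge5
\end{array}
\]
Then $\LL(\Gamma,\ff)\cong\gc$ for all $\ff$ in an open dense subset of
$X(\Gamma)$.
\end{theorem}

\subsection{Contents and strategy}
Sections~\ref{sec:prelim} and~\ref{sec:framework} collect general facts. The proof
then has three steps. In Section~\ref{sec:monomials} we show that
$\dim\LL(\Gamma,0)\le\dim\gc$. In Section~\ref{sec:parameters} we show that every
coordinate function is a polynomial in a short list of parameters. In
Section~\ref{sec:realizations} we find extremal generators of $\gc$ for all values
of the parameters in an explicit nonempty open set. Section~\ref{sec:generic}
combines the three steps.

\subsection{Conventions and notation}
We write $i\sim j$ for adjacency, and refer to the four cases of the theorem as
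types $A$, $B$, $C$ and $D$. Except in Section~\ref{sec:realizations}, we
abbreviate $[x,y]$ to $xy$, $[x,[y,z]]$ to $xyz$, and so on. A \emph{monomial} is
such an expression in the generators. As in~\cite{PPR}, $x_{i\up j}$ stands for the
string $x_ix_{i+1}\cdots x_j$ and $x_{j\down i}$ for its reverse. In types $B$ and
$D$ we put
\[
\ell=x_{3\up n-2}\,x_{n\down2}.
\]

Let $\eps_1,\dots,\eps_n$ be the standard basis of $\ZZ^n$. Giving $x_i$ the
\emph{weight} $\eps_i$ grades $\Fg$ and its quotient $\NN(\Gamma)=\LL(\Gamma,0)$.
The weights of $\NN(\Gamma)$ are the $\mu$ with $\NN(\Gamma)_\mu\ne0$. The
\emph{degree} of $\mu$ is $\sum_i\mu_i$.

\subsection{Related results}
The proof in~\cite{PPR} bounds the dimension by a case analysis over seventeen
families of monomials, and finds the parameters by a second analysis over the same
families. For most of the cases it refers to~\cite{Postma}. It identifies its
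matrix algebras through the classifications, due to McLaughlin and to Steinbach,
of groups generated by transvections and by Siegel transvections. We need neither
the case analyses nor the classifications. We do keep the framework, the list of
parameters, and the idea of taking infinitesimal (Siegel) transvections as
generators.

The work closest to ours in method is that of Draisma and
in~'t~panhuis~\cite{DP}, who used root systems to treat simply laced Dynkin
diagrams of finite and affine type. Lemmas~\ref{lem:weights} and~\ref{lem:dynkin}
are essentially theirs, and are reproved here. Theorem~\ref{thm:parameters} is
modelled on their result that an affine diagram needs one parameter per edge and one
more. What we add is Lemma~\ref{lem:walks}, which brings the triangles within reach
of this method, and the direct arguments of Section~\ref{sec:realizations}. Graphs
with at most five vertices were treated by computer in~\cite{Roozemond}.

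\section{Preliminaries}\label{sec:prelim}

The only result on extremal elements that the proof quotes is the existence of the
\emph{extremal form}.

\begin{theorem}[{\cite[Theorem 2.5]{CSUW}}]\label{thm:form}
A Lie algebra generated by extremal elements has a unique symmetric bilinear form
$f$ such that $xxy=f(x,y)x$ for all extremal $x$ and all $y$. This form is
associative: $f(xy,z)=f(x,yz)$.
\end{theorem}

The ideal generated by an element $z$ is spanned by the expressions
$x_{i_k}\cdots x_{i_1}z$ with $k\ge0$. In particular, an element of weight $\mu$
with $\mu_j>0$ is a linear combination of monomials that end in $x_j$.

A generator $x$ of $\NN(\Gamma)$ satisfies $(\ad x)^2=0$, and hence
$0=\ad(xxy)=-2\ad x\,\ad y\,\ad x$. So for all $y,y',w\in\NN(\Gamma)$ we have the
well-known identities
\begin{gather}
xxw=0,\qquad xyxw=0,\tag{S1}\label{S1}\\
xyy'xw=xy'yxw.\tag{S2}\label{S2}
\end{gather}
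Here \eqref{S2} follows from \eqref{S1} with $[y,y']$ in place of $y$.

\section{The general framework}\label{sec:framework}

Let $Y(\Gamma)$ be the set of those $\ff$ for which no $x_i$ vanishes in
$\LL(\Gamma,\ff)$. For such $\ff$ we pull the extremal form back to $\Fg$, so that
$\ff_i(y)=f(x_i,y)$.

\begin{lemma}\label{lem:graded}
We have $\dim\LL(\Gamma,\ff)\le\dim\NN(\Gamma)$ for all $\ff$. If $\NN(\Gamma)$ is
finite-dimensional, then $X(\Gamma)\subseteq Y(\Gamma)$.
\end{lemma}

\begin{proof}
Filter $\LL(\Gamma,\ff)$ by degree. The associated graded algebra satisfies the
defining relations of $\NN(\Gamma)$, so it is a quotient of $\NN(\Gamma)$. If the
dimensions are finite and equal, the quotient map is bijective. The $x_i$ are
nonzero in $\NN(\Gamma)$, which has no relations of degree $1$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $m\in I_0$ be homogeneous. As a function on $Y(\Gamma)$, $f(x_i,m)$ is a
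polynomial in functions $f(x_j,m')$, where the $m'$ are monomials of smaller degree
than $m$.
\end{lemma}

\begin{proof}
We may assume that $m=u\,x_jx_jm'$, where $u$ is a possibly empty string of
generators and $m'$ is a monomial. Then $f(x_i,m)=f(x_j,m')f(x_i,u\,x_j)$.
\end{proof}

In~\cite{PPR} the topology of $X(\Gamma)$ is defined using only the functions
$\ff_i(m)$ with $m$ in a graded complement of $I_0$. By Lemma~\ref{lem:reduce} and
induction on the degree, all coordinate functions are polynomials in these. So that
topology is the same as ours.

\section{The monomials}\label{sec:monomials}

Let $\Delta$ be the tree obtained from $\Gamma$ by deleting no edge in type $C$, the
edge $\{1,2\}$ in types $A$ and $B$, and the edges $\{1,2\}$ and $\{n-1,n\}$ in
type $D$. Define a symmetric bilinear form on $\ZZ^n$ by letting
$\langle\eps_i,\eps_j\rangle$ be $2$ if $i=j$, $-1$ if $i\sim j$ in $\Delta$, and
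$0$ otherwise. Put $q(\mu)=\frac12\langle\mu,\mu\rangle$, so that
\begin{equation}\label{eq:q}
q(\mu\pm\eps_i)=q(\mu)\pm\langle\eps_i,\mu\rangle+1.
\end{equation}
The indicator vector of a subtree of $\Delta$ has $q=1$.

In types $C$ and $A$, the tree $\Delta$ is the Dynkin diagram $A_n$ and $D_n$,
respectively. So $q$ is positive definite, and the nonnegative vectors with $q=1$
are the positive roots. There are $n(n+1)/2$ and $n(n-1)$ of these, respectively.

In types $B$ and $D$, the tree $\Delta$ is an affine diagram. The vector
\[
\delta=(1,1,2,\dots,2,1,1)
\]
is orthogonal to $\ZZ^n$, and $\ZZ^n/\ZZ\delta$ is the root lattice of the diagram
$D_{n-1}$ on the vertices $2,\dots,n$. So $q$ is positive outside $\ZZ\delta$, and
takes the value $1$ on exactly $2(n-1)(n-2)$ cosets of $\ZZ\delta$.

\subsection{Monomials for $\Delta$}
In this subsection $\NN=\NN(\Delta)$.

\begin{lemma}\label{lem:weights}
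If $\langle\eps_i,\mu\rangle\ge0$, then $[x_i,\NN_\mu]=0$. If
$\langle\eps_i,\mu\rangle=-1$, then $[x_i,\NN_\mu]=\NN_{\mu+\eps_i}$.
\end{lemma}

\begin{proof}
Write $x=x_i$, and let $\NN^k$ be the sum of the $\NN_\mu$ with
$\langle\eps_i,\mu\rangle=k$. The subspace
\[
\FF x\ \oplus\ [x,\NN^{-1}]\ \oplus\ \{w\in\NN^0\mid xw=0\}\ \oplus\
\bigoplus_{k<0}\NN^k
\]
contains all generators. It is stable under $\ad x$ because $xxw=0$, and under
$\ad x_j$ for $j\sim i$ because $xx_jxw=0$. The other generators lie in $\NN^0$ and
commute with $x$, so they preserve each summand. Hence the subspace is all of $\NN$,
and both claims follow.
\end{proof}

\begin{lemma}\label{lem:dynkin}
Every weight $\mu$ of $\NN$ has $q(\mu)\le1$. The dimension of $\NN$ is at most
$n(n+1)/2$ in type $C$, at most $n(n-1)$ in type $A$, and at most $(n-1)(2n-3)$ in
types $B$ and $D$. In the last two types, every weight satisfies $\mu\le\delta$
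coordinatewise, and $\NN_{\delta-\eps_1}=\FF\ell$.
\end{lemma}

\begin{proof}
Build a monomial letter by letter from the right, and follow the value of $q$ on its
weight. This value starts at $1$. By \eqref{eq:q} and Lemma~\ref{lem:weights}, the
monomial is zero if the value ever rises, and it spans its weight space if the value
stays at $1$. So all weights have $q\le1$, and $\dim\NN_\mu\le1$ if $q(\mu)=1$. This
settles types $C$ and $A$.

In types $B$ and $D$, suppose that $\mu\le\delta$ and $\mu_i=\delta_i$. Then
$\langle\eps_i,\mu\rangle\ge\langle\eps_i,\delta\rangle=0$, so $[x_i,\NN_\mu]=0$. By
induction all weights are at most $\delta$. Those other than $\delta$ therefore have
$q=1$ and are distinct modulo $\delta$, so they contribute at most $2(n-1)(n-2)$ to
the dimension. The space $\NN_\delta$ is spanned by monomials ending in $x_1$, and
$\delta_1=1$. Hence $\NN_\delta=\sum_{i>1}[x_i,\NN_{\delta-\eps_i}]$, which has
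dimension at most $n-1$.

Finally, the weight of each right segment of $\ell$ is the indicator vector of a
subtree, or $\delta$ minus such a vector. So $q$ stays at $1$ along $\ell$.
\end{proof}

\subsection{Monomials for $\GD$, $\GB$ and $\GA$}
Put $z=x_1x_2$. A \emph{walk} is a right segment, containing $z$, of one of the four
expressions
\[
x_e\;x_{3\up n-2}\;x_rx_s\;x_{n-2\down3}\;z,\qquad
e\in\{1,2\},\quad\{r,s\}=\{n-1,n\}.
\]
Read from the right, such an expression runs along $\GD$, goes round the far
triangle, and returns. By \eqref{S2}, the order of $r$ and $s$ matters only for walks
whose leftmost letter is $x_r$ or $x_s$. So the walks represent at most
$1+(n-4)+4+(n-4)+2=2n-1$ elements of $\NN(\GD)$.

\begin{lemma}\label{lem:walks}
The walks span the ideal of $\NN(\GD)$ generated by $z$.
\end{lemma}

\begin{proof}
First let $w=x_3\,u\,x_3z$ be a walk that has returned to vertex $3$. The string $u$
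involves only $x_4,\dots,x_n$, so its action commutes with those of $x_1$ and $x_2$.
Since $x_3z=x_1x_3x_2-x_2x_3x_1$, identity \eqref{S1} gives
\[
x_1w=x_1x_3x_1\,u\,x_3x_2-x_1x_3x_2\,u\,x_3x_1=x_1x_3x_2\,u\,x_1x_3 .
\]
By \eqref{S2} and then \eqref{S1},
\begin{equation}\label{eq:stop}
x_2x_1w=x_2x_3x_1x_2\,u\,x_1x_3=x_2x_3\,u\,x_1x_2x_1x_3=0.
\end{equation}
By symmetry, $x_1x_2w=0$ too.

We now show by induction on $k$ that an expression $x_{i_k}\cdots x_{i_1}z$ with
nonzero value is a walk. This holds for $k\le1$, since $x_iz=0$ for $i\ne3$. So let
the expression be $x_ix_jm$. Then $x_jm$ is a walk and $i\ne j$.

Suppose that $i\not\sim j$. Then $x_jx_im\ne0$, so $x_im$ is also a walk. But two
walks can differ in just their leftmost letters only if $\{i,j\}$ is $\{1,2\}$ or
$\{n-1,n\}$, and both pairs are edges. Hence $i\sim j$.

A neighbour $i$ of $j$ that does not continue the walk $x_jm$ is of one of three
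kinds.
\begin{itemize}
\item The leftmost letter of $m$ is $x_i$, where we allow $z$ to be written as
$x_1x_2$ or as $-x_2x_1$. Then $x_ix_jm=0$ by \eqref{S1}.
\item We have $x_jm=x_{n-2}x_rx_sx_{n-2\down3}z$ and $i=s$. Exchanging $x_r$ and
$x_s$ by \eqref{S2} leads to the first kind.
\item We have $\{i,j\}=\{1,2\}$. Then $x_ix_jm=0$ by \eqref{eq:stop}.
\end{itemize}
As $x_ix_jm\ne0$, it is a walk.
\end{proof}

\begin{theorem}\label{thm:monomials}
In all four types, $\dim\NN(\Gamma)\le\dim\gc$, and every weight of $\NN(\Gamma)$ of
degree at least $3$ has $q\le1$. In types $B$ and $D$, no weight has a coordinate
greater than $2$, and $\NN(\Gamma)_{\delta-\eps_1}=\FF\ell$.
\end{theorem}

\begin{proof}
Type $C$ is covered by Lemma~\ref{lem:dynkin}. For the other types, note that
deleting an edge $\{i,j\}$ amounts to dividing out the ideal generated by $x_ix_j$.

The algebra $\NN(\GA)$ arises from $\NN(\Gamma_{D;n+2})$ by setting the last two
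generators to zero. Only the walks $z$ and $x_{k\down3}z$ with $3\le k\le n$ survive.
The algebra $\NN(\GB)$ is a quotient of $\NN(\GD)$ in which the two walks beginning
with $x_rx_s$ coincide. The kernel of this quotient map is spanned by the mirror
images of the walks under the symmetry $i\mapsto n+1-i$ of $\GD$. Hence
\begin{align*}
\dim\NN(\GA)&\le n(n-1)+(n-1)=n^2-1,\\
\dim\NN(\GB)&\le(n-1)(2n-3)+(2n-2)=(n-1)(2n-1),\\
\dim\NN(\GD)&\le(n-1)(2n-1)+(2n-1)=n(2n-1).
\end{align*}

A walk other than $z$ has as its weight the indicator vector of a subtree of
$\Delta$, or $\delta$ minus such a vector, or $\delta$, or $\delta+\eps_e$. All of
these have $q\le1$ and coordinates at most $2$. A walk with a repeated letter involves
every generator, so no walk has weight $\delta-\eps_1$. The same statements hold for
the mirror images. The remaining claims now follow from Lemma~\ref{lem:dynkin}.
\end{proof}

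\section{The parameter space}\label{sec:parameters}

The \emph{parameters} are the following functions on $Y(\Gamma)$:
\begin{itemize}
\item $t_{ij}=f(x_i,x_j)$ for each edge $i<j$ of $\Gamma$;
\item $t_{ijk}=f(x_i,x_jx_k)$ for each triangle $i<j<k$ of $\Gamma$;
\item $t_\delta=f(x_1,\ell)$ in types $B$ and $D$.
\end{itemize}
They define a map $\psi\colon Y(\Gamma)\to\FF^N$, where $N$ is $n+1$, $n+2$, $n-1$
and $n+4$ in types $A$, $B$, $C$ and $D$, respectively.

\begin{theorem}\label{thm:parameters}
On $Y(\Gamma)$, every coordinate function is a polynomial in the parameters. In
particular, $\psi$ is injective.
\end{theorem}

\begin{proof}
Consider $f(x_i,m)$ for a monomial $m$, and let $\mu$ be $\eps_i$ plus the weight of
$m$. We use induction on the degree $d$ of $\mu$. The value $f(x_i,x_j)$ is zero if
$x_i$ and $x_j$ commute. The value $f(x_i,x_jx_k)$ is alternating in $i,j,k$, so it
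is zero unless these form a triangle. This settles $d\le3$.

Let $d\ge4$. For each $j$ with $\mu_j>0$ there is an element $m_j\in\Fg$ of weight
$\mu-\eps_j$, independent of $\ff$, such that $f(x_i,m)=f(x_j,m_j)$. Indeed, if
$j\ne i$, write $m$ in terms of monomials ending in $x_j$ and use associativity and
symmetry. If some $m_j$ lies in $I_0$, we are done by Lemma~\ref{lem:reduce}.

Otherwise each of these $\mu-\eps_j$ is a weight of $\NN(\Gamma)$ of degree at least
$3$. By Theorem~\ref{thm:monomials} and \eqref{eq:q}, we have
$q(\mu)\le\langle\eps_j,\mu\rangle$ whenever $\mu_j>0$. Multiplying by $\mu_j$ and
summing over $j$ gives
\[
d\,q(\mu)\le2q(\mu),
\]
so $q(\mu)\le0$. Hence the type is $B$ or $D$, and $\mu$ is a multiple of $\delta$.
The third coordinate of $\mu-\eps_1$ is at most $2$, so $\mu=\delta$. Then
$m_1\in\FF\ell+I_0$, and Lemma~\ref{lem:reduce} finishes the proof.
\end{proof}

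\section{Realizations of the four families}\label{sec:realizations}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:realize}
There is a nonempty open set $\Omega\subseteq\FF^N$ such that, for each
$t\in\Omega$, the algebra $\gc$ has extremal generators $x_1,\dots,x_n$ with
parameters $t$ and with $[x_i,x_j]=0$ for all nonadjacent $i,j$.
\end{theorem}

Juxtaposition now denotes the matrix product. Let $R$ be either $\FF$ with
$\bar c=c$, or the ring of $2\times2$ matrices with the adjugate $\bar c=\tr c-c$.
Given an $n\times n$ matrix $G=(g_{ij})$ over $R$ with zero diagonal, put
\[
x_i=E_{ii}G,
\]
where the $E_{ij}$ are the matrix units. Then $x_i^2=0$, so
$[x_i,[x_i,y]]=-2x_iyx_i$. Moreover, $x_i$ and $x_j$ commute if $g_{ij}=g_{ji}=0$.

Call $G$ \emph{skew} if $g_{ji}=-\bar g_{ij}$ for all $i,j$. For skew $G$, put
$T_{ij}(c)=(cE_{ij}+\bar cE_{ji})G$. Multiplying out gives
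\begin{equation}\label{eq:move}
[x_i,x_j]=T_{ij}(g_{ij}),\qquad
[x_k,T_{ij}(c)]=T_{kj}(g_{ki}c)-T_{ik}(cg_{jk}).
\end{equation}
So if $i_1,\dots,i_k$, with $k\ge2$, is an induced path in the graph of nonzero
entries of $G$, then
\begin{equation}\label{eq:path}
[x_{i_k},[\dots,[x_{i_2},x_{i_1}]\dots]]
=T_{i_ki_1}(g_{i_ki_{k-1}}\cdots g_{i_2i_1}).
\end{equation}

\subsection{Transvections}
Let $R=\FF$, and let $g_{ij}=0$ unless $i\sim j$. As $x_i$ has only one nonzero row,
$[x_i,[x_i,y]]=-2\tr(x_iy)x_i$. Hence the parameters are
\[
t_{ij}=-2g_{ij}g_{ji},\qquad
t_{123}=-2(g_{12}g_{23}g_{31}-g_{13}g_{32}g_{21}).
\]
Let $d_k$ be the leading $k\times k$ minor of $G$, with $d_0=1$. If $k-1$ is the only
neighbour of $k$ below $k$, then
\begin{equation}\label{eq:minors}
d_k=-g_{k-1,k}\,g_{k,k-1}\,d_{k-2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:realize} in type $C$]
Define $\Omega$ by $t_{i,i+1}\ne0$ for all $i$, and take
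$g_{i,i+1}=-g_{i+1,i}=\sqrt{t_{i,i+1}/2}$. Since $n$ is even, $G$ is invertible by
\eqref{eq:minors}. The symplectic Lie algebra of $G$ consists of the matrices $HG$
with $H$ symmetric. It is spanned by the $x_i$ and the $T_{ij}(1)$ with $i\ne j$, so
by \eqref{eq:path} the $x_i$ generate it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize} in type $A$]
Define $\Omega$ by $t_{i,i+1}\ne0$ for all $i$ and
$t_{123}^2\ne2t_{12}t_{13}t_{23}$. Take $g_{i,i+1}=1$ and
$g_{i+1,i}=-t_{i,i+1}/2$. The values $t_{13}$ and $t_{123}$ prescribe the product and
the difference of $g_{31}$ and $g_{13}g_{32}g_{21}$, so they can be attained. The sum
of these two quantities is $d_3$. Thus
$4d_3^2=t_{123}^2-2t_{12}t_{13}t_{23}\ne0$, and by \eqref{eq:minors} we have
$d_k\ne0$ for all $k\ge2$.

Write $x_i=v_i\otimes h_i$, where $v_1,\dots,v_n$ is the standard basis and the
functional $h_i$ is the $i$th row of $G$. Let $\KK\subseteq\sll_n$ be the Lie algebra
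generated by the $x_i$. The planes $W=\langle v_1,v_2\rangle$ and
$W'=\langle h_1,h_2\rangle$ are in duality, and $x_1,x_2,[x_1,x_2]$ span the
traceless part of $W\otimes W'$. Since $d_3\ne0$ and $h_3(v_3)=0$, we have:
\begin{equation}\label{eq:three}
\text{for nonzero $v\in W$ and $h\in W'$, one of $h(v)$, $h(v_3)$, $h_3(v)$ is
nonzero.}
\end{equation}

Choose nonzero $h\in W'$ and $v\in W$ with $h(v_3)=h(v)=0$. Then
$v\otimes h\in\KK$, and $h_3(v)\ne0$ by \eqref{eq:three}. For $k\ge3$ we have
$h(v_k)=0$, and so $[x_k,w\otimes h]=h_k(w)\,v_k\otimes h$ for every vector $w$.
Applying $\ad x_3,\dots,\ad x_n$ in turn to $v\otimes h$ shows that
$\Ker h\otimes h\subseteq\KK$.

Dually, choose a nonzero $u\in W$ with $h_3(u)=0$. Then $\KK$ contains
$u\otimes h'$ for every functional $h'$ that vanishes on $u$. By \eqref{eq:three},
$h(u)\ne0$. Relative to a basis consisting of $u$ and a basis of $\Ker h$, we have
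found in $\KK$ all off-diagonal matrix units of the first column and the first row.
These generate $\sll_n$.
\end{proof}

\subsection{Siegel transvections}
Now let $R$ be the ring of $2\times2$ matrices. We use the classical description of
orthogonal spaces by skew-Hermitian forms over $R$. Given $a,b\in R$, let $G$ be the
skew matrix whose entries above the diagonal are
\[
g_{12}=a,\qquad g_{n-1,n}=b,\qquad g_{ij}=1\ \text{ on the edges of $\Delta$},
\]
and zero elsewhere. It acts on $V=V_1\oplus\dots\oplus V_n$, where $V_i=\FF^2$. All
traces are taken over $\FF$.

Let $\omega$ be the determinant form on $\FF^2$, so that
$\omega(ce,e')=\omega(e,\bar ce')$. Then
\[
(v,w)=\sum_{i,j}\omega(v_i,g_{ij}w_j)
\]
is a symmetric form on $V$ with radical $\Ker G$, and each $V_i$ is totally
isotropic. Let $v\wedge w$ be the map $p\mapsto(w,p)v-(v,p)w$. These maps span a Lie
algebra $V\wedge V$, in which
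\begin{equation}\label{eq:wedge}
[y,v\wedge w]=yv\wedge w+v\wedge yw.
\end{equation}
This algebra induces the full orthogonal Lie algebra on $V/\Ker G$.

For $e\in V_i$ and $e'\in V_j$ we have $e\wedge e'=T_{ij}(c)$, where $c$ is the map
$p\mapsto\omega(e',p)e$. Hence $V_i\wedge V_j=T_{ij}(R)$, and in particular
$V_i\wedge V_i=\FF x_i$. So every $y\in V\wedge V$ has the form $HG$ with $H$
Hermitian. The diagonal entries of the Hermitian matrix $GHG$ are scalars. If
$\lambda$ is the $i$th one, then $x_iyx_i=\lambda x_i$ and $\tr(x_iy)=2\lambda$.
Therefore
\begin{equation}\label{eq:trace}
[x_i,[x_i,y]]=-\tr(x_iy)\,x_i\qquad(y\in V\wedge V).
\end{equation}
Thus $t_{ij}=2$ on the edges of $\Delta$, and the other five parameters of $\GD$ are
\begin{equation}\label{eq:five}
\begin{gathered}
t_{12}=2\det a,\qquad t_{123}=2\tr a,\qquad
t_{n-1,n}=2\det b,\qquad t_{n-2,n-1,n}=2\tr b,\\
t_\delta=(-1)^n\,2\tr(ab).
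\end{gathered}
\end{equation}
For the last value, move the first $n-3$ letters of $\ell$ across the trace form and
apply \eqref{eq:path} to both arguments. This gives
$t_\delta=(-1)^n\tr\bigl(T_{n1}(1)T_{n-1,2}(1)\bigr)=(-1)^n\tr(ab+\bar b\bar a)$.

\begin{lemma}\label{lem:generate}
If $1,a,b,ab$ span $R$, then $x_1,\dots,x_n$ generate $V\wedge V$.
\end{lemma}

\begin{proof}
Let $\KK$ be the algebra they generate. Put $U=V_1+V_2$ and $U'=V_{n-1}+V_n$; these
spaces are perpendicular. Let $\{i,i'\}=\{1,2\}$ and $\{j,j'\}=\{n-1,n\}$. By
\eqref{eq:path}, all four elements $T_{ij}(1)$ lie in $\KK$. By \eqref{eq:move}, so
do $T_{ij}(g_{ii'})$, $T_{ij}(g_{j'j})$ and $T_{ij}(g_{ii'}g_{j'j})$. Up to adding
scalars, $g_{ii'}$ is $a$ and $g_{j'j}$ is $b$. Hence $T_{ij}(R)\subseteq\KK$, that
is, $U\wedge U'\subseteq\KK$.

For $v$ and $w$ perpendicular to $u$, Eq.~\eqref{eq:wedge} gives
\begin{equation}\label{eq:square}
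[u\wedge v,u\wedge w]=-(u,u)\,v\wedge w.
\end{equation}
Since $b\ne0$, there is a nonisotropic vector in $U'$. So \eqref{eq:square} shows
that $U\wedge U\subseteq\KK$.

Since $a$ is not a scalar, there is an $e$ with $\omega(e,ae)\ne0$. The vector
$u=(e,-e,0,\dots,0)\in U$ is nonisotropic and is killed by $x_3,\dots,x_n$. So the
subspace $\{v\mid u\wedge v\in\KK\}$ is stable under $x_3,\dots,x_n$. It contains
$U+U'$, and $x_kV_{k+1}=V_k$ for $3\le k\le n-2$, so it equals $V$. Now
\eqref{eq:square} gives $\KK=V\wedge V$.
\end{proof}

To compute the radical, put $a_0=a-\bar a$ and $b_0=b-\bar b$, and let
\begin{gather*}
\sigma=\det a,\qquad \tau=\det b,\\
\alpha=(\tr a)^2-4\sigma,\qquad \beta=(\tr b)^2-4\tau,\qquad
\gamma=2\tr(ab)-\tr a\,\tr b.
\end{gather*}
By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:clifford}
a_0^2=\alpha,\qquad b_0^2=\beta,\qquad a_0b_0+b_0a_0=2\gamma.
\end{equation}
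In type $B$ we take $b$ nonzero and nilpotent, so that $\tau=\beta=0$ and $b_0=2b$.
Define $M\in R$ by the following table. Its determinant follows from
\eqref{eq:clifford}.
\[
\begin{array}{c|c|c|c}
\text{type} & n & M & \det M\\ \hline
B & \text{odd} & 4\sigma-b_0a_0 & 8\sigma(2\sigma-\gamma)\\
B & \text{even} & 4a_0-\sigma b_0 & 8(\sigma\gamma-2\alpha)\\
D & \text{odd} & \tau a_0+\sigma b_0 &
  -(\tau^2\alpha+2\sigma\tau\gamma+\sigma^2\beta)\\
D & \text{even} & \sigma\tau+b_0a_0 &
  \sigma^2\tau^2+2\sigma\tau\gamma+\alpha\beta
\end{array}
\]

\begin{lemma}\label{lem:radical}
Suppose that $\sigma\det M\ne0$, and in type $D$ also that $\tau\ne0$. In type $D$ we
have $\Ker G=0$. In type $B$, $\Ker G$ is the line
$\{(0,\dots,0,e,-e)\mid be=0\}$.
\end{lemma}

\begin{proof}
Let $Gv=0$. Put $s_2=v_1+v_2$, $s_{n-1}=v_{n-1}+v_n$, and $s_k=v_k$ for
$3\le k\le n-2$. The first two rows of $G$ say that $\bar av_1=s_3=-av_2$, whence
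$\sigma s_2=a_0s_3$. Rows $3,\dots,n-2$ say that $s_{k+1}=s_{k-1}$. So the pair
$s_{n-2},s_{n-1}$ equals $s_3,s_2$ if $n$ is odd, and $s_2,s_3$ if $n$ is even. The
last two rows say that $bv_n=s_{n-2}=-\bar bv_{n-1}$, whence
\[
4s_{n-2}=b_0s_{n-1}\ \text{ in type $B$},\qquad
\tau s_{n-1}=-b_0s_{n-2}\ \text{ in type $D$}.
\]
In each case, eliminating $s_2$ gives $Ms_3=0$. So all $s_k$ vanish, and so do $v_1$
and $v_2$. The conditions that remain are $v_{n-1}+v_n=0$ and
$bv_n=\bar bv_{n-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize} in types $B$ and $D$]
We first require that $t_{ij}\ne0$ on the edges of $\Delta$. As $\Delta$ is a tree,
there is a unique rescaling of $x_2,\dots,x_n$ that turns all these parameters into
$2$. The other parameters, after rescaling, are regular functions of $t$ and take
arbitrary values. It suffices to realize the rescaled parameters.

By \eqref{eq:five}, these prescribe the traces and determinants of $a$ and $b$, and
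the trace of $ab$. In type $B$ we set $\tr b=\det b=0$. As is well known, any five
such values occur for suitable matrices
\[
a=\begin{pmatrix}\lambda&\kappa\\0&\lambda'\end{pmatrix},\qquad
b=\begin{pmatrix}\nu&0\\1&\nu'\end{pmatrix},
\]
because $\tr(ab)=\lambda\nu+\lambda'\nu'+\kappa$. We define $\Omega$ by the further
conditions
\[
\sigma\,(\gamma^2-\alpha\beta)\det M\ne0,\qquad\text{and $\tau\ne0$ in type $D$}.
\]
These conditions are open in $t$. Fix the traces and determinants of $a$ and $b$, with
$\sigma\ne0$, and with $\tau\ne0$ in type $D$. Then at most three values of $\gamma$
are excluded, so $\Omega$ is not empty.

Let $t\in\Omega$. By \eqref{eq:clifford}, the span of $1,a,b,ab$ is a nonzero quotient
of the Clifford algebra of a nondegenerate binary form. That algebra is simple of
dimension $4$, so the span is $R$. By Lemmas~\ref{lem:generate}
and~\ref{lem:radical}, the maps induced by the $x_i$ on $V/\Ker G$ generate $\gc$.
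They are nonzero because $V_i\cap\Ker G=0$. By \eqref{eq:trace} they are extremal and
have the required parameters.

It remains to see that $x_{n-1}$ and $x_n$ commute on $V/\Ker G$ in type $B$. There
the totally isotropic planes $V_{n-1}$ and $V_n$ share a nonzero vector $u$. So the
two maps have the form $u\wedge v$ and $u\wedge w$, with $u$ perpendicular to $u$,
$v$ and $w$. They commute by \eqref{eq:square}.
\end{proof}

\section{The generic algebra is classical}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t\in\Omega$. The generators of Theorem~\ref{thm:realize} define a surjection
$\Fg\to\gc$. Pulling back the functionals $f(x_i,\cdot)$ gives a point
$\ff^t\in Y(\Gamma)$ with $\psi(\ff^t)=t$, such that $\LL(\Gamma,\ff^t)$ maps onto
$\gc$. By Lemma~\ref{lem:graded} and Theorem~\ref{thm:monomials},
\[
\dim\gc\le\dim\LL(\Gamma,\ff^t)\le\dim\NN(\Gamma)\le\dim\gc .
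\]
Hence $\LL(\Gamma,\ff^t)\cong\gc$ and $\ff^t\in X(\Gamma)\subseteq Y(\Gamma)$.

Let $S=\{\ff^t\mid t\in\Omega\}$. Since $\psi$ is injective, $S=\psi^{-1}(\Omega)$,
so $S$ is open in $X(\Gamma)$. By Theorem~\ref{thm:parameters}, every polynomial
function on $X(\Gamma)$ has the form $P\circ\psi$ for a polynomial $P$ on $\FF^N$. If
it vanishes on $S$, then $P$ vanishes on the nonempty open set $\Omega$, so $P=0$.
Hence $S$ is dense.
\end{proof}

The proof also recognizes $\gc$ when the dimension is not known in advance, as is done
in the last section of~\cite{PPR}.

\begin{corollary}
Let $\LL$ be generated by extremal elements $x_1,\dots,x_n$ with $[x_i,x_j]=0$ for all
$i,j$ that are nonadjacent in $\Gamma$. If their parameters lie in $\Omega$, then
$\LL$ is a nonzero quotient of $\gc$. In particular $\LL\cong\gc$, except possibly in
type $A$ when the characteristic divides $n$.
\end{corollary}

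\begin{proof}
The algebra $\LL$ is a quotient of $\LL(\Gamma,\ff)$ for some
$\ff\in\psi^{-1}(\Omega)=S$. Apart from the stated exception, $\gc$ is simple.
\end{proof}

\end{document}
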